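\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Sl}{\mathrm{SL}(2,\R)}
\newcommand{\slf}{\mathfrak{sl}(2,\R)}
\newcommand{\slc}{\mathfrak{sl}(2,\C)}
\newcommand{\li}{\langle}
\newcommand{\ri}{\rangle}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\jj}{\boldsymbol{j}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\id}{Id}

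\title[Lagrangian submanifolds with constant angles or curvature]{Lagrangian submanifolds of the pseudo-nearly K\"ahler $\Sl\times\Sl$ with constant angles or constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Lagrangian submanifolds of the pseudo-nearly K\"ahler $\Sl\times\Sl$ with constant angle functions, a class that contains the extrinsically homogeneous ones, and those with constant sectional curvature. Unlike in $\Ss^3\times\Ss^3$, both lists contain families depending on arbitrary functions. We also describe the Lagrangian submanifolds of the two non-diagonalizable types, and we determine which of them are intrinsically locally homogeneous.
\end{abstract}
\maketitle

\section{Introduction}

An almost Hermitian manifold is nearly K\"ahler if the covariant derivative of its almost complex structure is skew-symmetric. One of the four homogeneous strict examples in dimension six \cite{butruille} is $\Ss^3\times\Ss^3$. Replacing quaternions by split quaternions turns it into the pseudo-nearly K\"ahler $\Sl\times\Sl$.

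Both spaces carry an almost product structure $P$, and the position of a Lagrangian submanifold with respect to $P$ is measured by three angle functions. In $\Ss^3\times\Ss^3$, Dioos, Vrancken and Wang \cite{DVW} classified the Lagrangian submanifolds with constant sectional curvature, and Bekta\c{s}, Moruz, Van der Veken and Vrancken \cite{BMVV} classified those with constant angle functions. Each list is finite and consists of orbits of groups of isometries.

In $\Sl\times\Sl$, Anarella and Van der Veken \cite{AV} divided Lagrangian submanifolds into types I--IV and found the totally geodesic ones. Anarella \cite{A} then classified the extrinsically homogeneous ones, obtaining seven examples and a one-parameter family. Ueno \cite{ueno} recently recovered some of these from generalized Killing spinors.

In this article we remove the group action from the classification in \cite{A}. Along a Lagrangian submanifold write $P=A+JB$, with $A$ and $B$ endomorphisms of the tangent bundle. On an orbit of $\Sl^3$ the functions $\tr A$ and $\tr B$ are constant, and we keep only this consequence. It is equivalent to the constancy of the angle functions. To state the result, put
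\[
\ii=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\jj=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\kk=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
\[
\gamma(x,y,z)=\begin{pmatrix}1&0\\x&1\end{pmatrix}
\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}
\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad y>0.
\]
Manifolds are smooth and connected. We say that a submanifold $M$ is \emph{locally given by} a list of immersions if each point of an open dense subset of $M$ has a neighborhood congruent to an open part of one of them.

\begin{theorem}\label{thm:angles}
A Lagrangian submanifold of the pseudo-nearly K\"ahler $\Sl\times\Sl$ with constant angle functions is locally given by the following immersions.
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{cll}
\hline
&\text{Immersion}&\text{Angles}\\
\hline
f_1&(u,\,-\kk u\kk)&\frac\pi2,\frac\pi2,0\\
f_2&(\ii u\ii u^{-1},\,\jj u\jj u^{-1})&0,\frac\pi3,\frac{2\pi}3\\
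f_3&(e^{y\ii}e^{-t\kk},\,e^{z\jj}e^{-t\kk})&0,\frac\pi3,\frac{2\pi}3\\
f_4&\Big(\gamma(t,y,z),\ \gamma\big(-F,\frac y{F'},\,C-z+\frac{F''}{2F'y}\big)\Big)&\frac\pi2,\frac\pi2,0\\
f_5&\Big(\gamma(t,y,z),\ \gamma\big(0,F,\,C-\frac{F'}{2Fy}\big)\Big)&\frac\pi3,\frac\pi3,\frac\pi3\\
f_6&\Big(\gamma(G,y,z)\gamma(-t,1,0),\ \gamma\big(F,\frac1{F'},\,\frac{Cy}{1-G'y}-\frac{F''}{2F'}\big)\gamma(-t,1,0)\Big)&\frac\pi3,\frac\pi3,\frac\pi3\\
\hline
\end{array}
\]
Here $u\in\Sl$, and $F$, $G$, $C$ are arbitrary functions of $t$, subject to $F'>0$ for $f_4$ and $f_6$, and $F>0$ for $f_5$. The map $f_6$ is defined where $G'y\neq1$.

Conversely, all these maps are Lagrangian immersions with the stated angles.
\end{theorem}

The first three immersions appear in \cite{A}. The other examples of \cite{A} are special members of the last three families, which are infinite-dimensional modulo congruence.

The next two theorems assume only something about the induced metric.

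\begin{theorem}\label{thm:curv}
A Lagrangian submanifold of $\Sl\times\Sl$ with constant sectional curvature $K$ has $K\in\{0,-\frac38,-\frac32\}$. It is locally given by $f_3$ if $K=0$, by $f_2$ if $K=-\frac38$, and by $f_5$ or by $f_6$ with $C=0$ if $K=-\frac32$. Conversely, all these immersions have constant sectional curvature.
\end{theorem}

We call $M$ \emph{locally homogeneous} if any point can be mapped to any other by a local isometry of the induced metric. We write $\Sch(F)=(F''/F')'-\frac12(F''/F')^2$ for the Schwarzian derivative.

\begin{theorem}\label{thm:hom}
Let $M$ be a locally homogeneous Lagrangian submanifold of $\Sl\times\Sl$ such that at every point two angles coincide; this holds in particular for types II and III. Then $M$ is locally given by
\begin{enumerate}
\item $f_1$ or $f_4$, whose metrics are Berger-like;
\item $f_5$, or $f_6$ with $C=0$, which have constant curvature $-\frac32$;
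\item $f_6$ with $G=0$, $C$ nowhere zero and $\Sch(F)=2\Sch(T)$, where $T'=|C|^{1/2}$.
\end{enumerate}
Conversely, all these immersions are locally homogeneous. Every $f_4$ is locally isometric to $u\mapsto(u,\ii u\ii)$, and every immersion in (3) is locally isometric to the type III example of \cite{A}.
\end{theorem}

So intrinsic homogeneity is far from implying extrinsic homogeneity. Theorem~\ref{thm:hom} rests on Theorem~\ref{thm:all} below, which describes the submanifolds of types II and III without any further hypothesis. We do not know whether there is a locally homogeneous Lagrangian submanifold with three distinct angles and non-constant curvature. This is the one case missing from a classification of all locally homogeneous Lagrangian submanifolds.

Section~\ref{sec:space} recalls the ambient space, and Section~\ref{sec:lag} derives the structure equations of a Lagrangian submanifold. Section~\ref{sec:distinct} treats distinct angles and Section~\ref{sec:jordan} treats types II and III. The three theorems are proved in Section~\ref{sec:proofs}.

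\section{The pseudo-nearly K\"ahler $\Sl\times\Sl$}\label{sec:space}

We follow the conventions of \cite{A}. On $\slf$ let $\li a,b\ri=\frac12\tr(ab)$. For a tangent vector $X=(p\alpha,q\beta)$ at $(p,q)$,
\begin{equation}\label{eq:gJP}
\begin{gathered}
g(X,X)=\tfrac23\big(\li\alpha,\alpha\ri+\li\beta,\beta\ri-\li\alpha,\beta\ri\big),\\
JX=\tfrac1{\sqrt3}\big(p(\alpha-2\beta),q(2\alpha-\beta)\big),\qquad PX=(p\beta,q\alpha).
\end{gathered}
\end{equation}
The map $(a_1,a_2,a_3)\mapsto(a_1a_3^{-1},a_2a_3^{-1})$ identifies the space with $\Sl^3/\Delta\Sl$. Left translations and permutations of the three factors induce isometries that preserve $J$ up to sign. These are the only congruences we need.

Let $f\colon M\to\Sl\times\Sl$ be a map with a local lift $(a_1,a_2,a_3)$. The lift can be changed by multiplying the three entries on the right by one function $M\to\Sl$. Put
\[
\omega_j=a_j^{-1}da_j,\qquad \alpha=\omega_1-\omega_3,\qquad \beta=\omega_2-\omega_3 .
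\]
For $f=(p,q)$ we have $p^{-1}dp=\Ad(a_3)\alpha$ and $q^{-1}dq=\Ad(a_3)\beta$. Hence \eqref{eq:gJP} applies to these $\alpha$ and $\beta$. In particular,
\[
\sqrt3\,g(JX,Y)=\li\alpha X,\beta Y\ri-\li\beta X,\alpha Y\ri=:\li\alpha\wedge\beta\ri(X,Y).
\]
With $\zeta=e^{2\pi\im/3}$ we decompose
\begin{equation}\label{eq:decomp}
\omega_j=\omega+\zeta^j\varphi+\zeta^{-j}\psi,\qquad
\varphi=\tfrac13(\zeta^{-1}\alpha+\zeta\beta),\qquad \psi=\tfrac13(\zeta\alpha+\zeta^{-1}\beta),
\end{equation}
where $\omega=\frac13(\omega_1+\omega_2+\omega_3)$. The connection $D=d+\ad\omega$ comes from the canonical connection of the homogeneous space. Let $\ad\Omega$ be its curvature. The three Maurer--Cartan equations are equivalent to
\begin{equation}\label{eq:MC}
\begin{gathered}
(D\varphi)(X,Y)=-[\psi X,\psi Y],\qquad (D\psi)(X,Y)=-[\varphi X,\varphi Y],\\
\Omega(X,Y)=-[\varphi X,\psi Y]-[\psi X,\varphi Y].
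\end{gathered}
\end{equation}
On $\slc$ we use the bilinear form $(\cdot,\cdot)=-4\li\cdot,\cdot\ri$. For this form the bracket is the usual cross product, so $[[a,b],c]=(a,c)b-(b,c)a$.

\section{Lagrangian submanifolds of $\Sl\times\Sl$}\label{sec:lag}

Let $M$ be Lagrangian. This means that $\dim M=3$, the induced metric is non-degenerate and $\li\alpha\wedge\beta\ri=0$. We extend all tensors complex linearly and work with the rescaled metric
\[
g_0(X,Y)=-\tfrac23\,g(X,Y)=(\varphi X,\psi Y).
\]
From \eqref{eq:gJP} we get $\psi(JX)=\im\psi(X)$ and $\psi(PX)=\varphi(X)$. Therefore $\varphi$ and $\psi$ are isomorphisms $TM\otimes\C\to\slc$, and
\[
U:=A+\im B=\psi^{-1}\varphi .
\]
The operator $U$ is symmetric and $\bar U=U^{-1}$. Differentiating $(\varphi\wedge\psi)=0$ with \eqref{eq:MC} gives
\begin{equation}\label{eq:vol}
([\varphi X,\varphi Y],\varphi Z)=([\psi X,\psi Y],\psi Z),
\end{equation}
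that is, $\det U=1$. The $3$-form \eqref{eq:vol} is a volume form of $g_0$, and we denote the corresponding cross product by $\times$.

Write the eigenvalues of $U$ as $e^{2\im\theta_j}$. The $\theta_j$ are the angle functions; they are defined modulo $\pi$, and in type IV two of them are complex. They are constant if and only if $\tr U=\tr A+\im\tr B$ is constant. In the terminology of \cite{AV}, $U$ is diagonalizable in types I and IV, has a Jordan block of size two in type II, and has one of size three in type III. The Jordan type of $U$ is locally constant on an open dense set.

Define the connections $D^+=\varphi^{-1}\circ D\circ\varphi$ and $D^-=\psi^{-1}\circ D\circ\psi$, and write $D^\pm=\nabla'\pm\im H$. The tensor $H$ plays the role of the second fundamental form. We put $(X\wedge Y)Z=g_0(Y,Z)X-g_0(X,Z)Y$.

\begin{lemma}\label{lem:gauss}
The form $H(X,Y,Z)=g_0(H_XY,Z)$ is totally symmetric and trace-free. The connection $\nabla'$ is metric with torsion $-X\times Y$. The curvature of $M$ is
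\begin{equation}\label{eq:gauss}
R(X,Y)=\tfrac54X\wedge Y+\tfrac12\big(UX\wedge U^{-1}Y+U^{-1}X\wedge UY\big)+[H_X,H_Y].
\end{equation}
Consequently, with $Q(X,Y)=\tr(H_XH_Y)$,
\begin{equation}\label{eq:ric}
\Ric=\tfrac32g_0+\tfrac12g_0\big(((\tr U^{-1})U+(\tr U)U^{-1})\,\cdot\,,\cdot\big)-Q.
\end{equation}
\end{lemma}

\begin{proof}
We have $Xg_0(Y,Z)=g_0(D^+_XY,Z)+g_0(Y,D^-_XZ)$. So $\nabla'$ is metric and each $H_X$ is symmetric. By \eqref{eq:MC} and \eqref{eq:vol}, both $D^\pm$ have torsion $-X\times Y$ and preserve the volume form. This gives $H_XY=H_YX$ and $\tr H_X=0$.

The Levi-Civita connection is $\nabla'_X+\frac12X\times{}$, whence $R=R'+\frac14X\wedge Y$. Moreover $R'=\frac12(R^++R^-)+[H_X,H_Y]$. By \eqref{eq:MC},
\[
R^+(X,Y)Z=\varphi^{-1}[\Omega(X,Y),\varphi Z]=(X\wedge Y)Z+g_0(UY,Z)U^{-1}X-g_0(UX,Z)U^{-1}Y,
\]
and $R^-$ is obtained by exchanging $U$ and $U^{-1}$. This proves \eqref{eq:gauss}, and \eqref{eq:ric} is its trace.
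\end{proof}

By \eqref{eq:decomp} we have $\omega_i-\omega_j=(\zeta^i-\zeta^j)\,\psi\circ(U-\zeta^{-i-j})$. So if $U$ has a multiple eigenvalue, we can permute the factors to make $\alpha$ invertible. Then $M$ is locally a graph over the first factor. Lagrangian graphs in $\Ss^3\times\Ss^3$ were studied in \cite{MS}.

\begin{lemma}\label{lem:graph}
Suppose that $\alpha$ is invertible. Identify $TM$ with $\slf$ through $\alpha$, and write $\beta=S\alpha$. Then $S$ is real and $\li\,,\ri$-symmetric, and
\begin{equation}\label{eq:graph}
\begin{gathered}
g=\tfrac23\li(1-S+S^2)\,\cdot\,,\cdot\ri,\qquad U=\zeta(1+\zeta^{-1}S)(1+\zeta S)^{-1},\\
H_X=-\tfrac{\sqrt3}2(1-S+S^2)^{-1}D_XS.
\end{gathered}
\end{equation}
In particular $c(X,Y,Z)=\li(D_XS)Y,Z\ri$ is totally symmetric. The first two elementary symmetric functions of the eigenvalues of $S$ are equal.
\end{lemma}

\begin{proof}
The symmetry of $S$ is the Lagrangian condition. We have $3\varphi=\zeta^{-1}(1+\zeta^{-1}S)$ and $3\psi=\zeta(1+\zeta S)$. Thus $D^\pm=D+\zeta^{\mp1}(1+\zeta^{\mp1}S)^{-1}DS$, and \eqref{eq:graph} follows. The last claim is the equation $\det U=1$.
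\end{proof}

For diagonalizable $U$ with a multiple eigenvalue we use the following result.

\begin{proposition}[\cite{AV}; see also {\cite[Section 4.2]{A}}]\label{prop:tg}
A Lagrangian submanifold of type I with two angles equal modulo $\pi$ is totally geodesic. A totally geodesic Lagrangian submanifold is congruent to an open part of $u\mapsto(u,u)$, $u\mapsto(u,\ii u\ii)$ or $u\mapsto(u,-\kk u\kk)$.
\end{proposition}

The first of these is congruent to $u\mapsto(u,\id)$, which is $f_5$ with $F=1$, $C=0$. The second is $f_4$ with $F=t$, $C=0$, and the third is $f_1$. The last two have Berger-like metrics, which are homogeneous but not of constant curvature.

\section{Lagrangian submanifolds with distinct angles}\label{sec:distinct}

In this section $U$ has three distinct eigenvalues. By using complex frames we treat types I and IV together. From now on $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$.

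Let $E_1,E_2,E_3$ be a complex $g_0$-orthonormal eigenframe of $U$, with dual frame $E^i$. Choose the angles so that $\theta_1+\theta_2+\theta_3=0$. The vectors $\varepsilon_i=e^{-\im\theta_i}\varphi E_i=e^{\im\theta_i}\psi E_i$ are orthonormal. After changing the sign of $E_3$ if necessary, $[\varepsilon_i,\varepsilon_j]=\varepsilon_k$. Write $D\varepsilon_i=w^k\varepsilon_j-w^j\varepsilon_k$ and
\[
\delta_i=\theta_j-\theta_k,\qquad s_i=\sin\delta_i\neq0,\qquad c_i=\cos\delta_i,\qquad \tau_i=\cot\delta_i.
\]
Then $D^\pm E_i=\pm\im\,d\theta_i\,E_i+e^{\pm\im\delta_k}w^kE_j-e^{\mp\im\delta_j}w^jE_k$. Hence the matrix of $1$-forms $H$ has entries
\begin{equation}\label{eq:Hentries}
H_{ii}=d\theta_i,\qquad H_{jk}=s_iw^i.
\end{equation}
The torsion of $\nabla'$ and the curvature in \eqref{eq:MC} give
\begin{equation}\label{eq:frame}
\begin{aligned}
dE^i&=-E^j\wedge E^k-c_jw^j\wedge E^k+c_kw^k\wedge E^j,\\
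dw^i&=-w^j\wedge w^k-2c_iE^j\wedge E^k.
\end{aligned}
\end{equation}
Put $\chi=H(E_1,E_2,E_3)$ and $\theta_{ab}=E_b(\theta_a)$. By the symmetry of $H$,
\begin{equation}\label{eq:Hjk}
H_{jk}=\chi E^i+\theta_{jk}E^j+\theta_{kj}E^k.
\end{equation}
Since $\delta_1+\delta_2+\delta_3=0$, we have
\begin{equation}\label{eq:cot}
\sum\tau_i\tau_j=1,\qquad \tau_j+\tau_k=-\frac{s_i}{s_js_k},\qquad s_i^2=\frac{\tau_j+\tau_k}{\Pi},
\end{equation}
where $\Pi=\prod(\tau_j+\tau_k)=-1/(s_1s_2s_3)$.

\subsection{Constant angles}

\begin{proposition}\label{prop:distinct}
If the angles are distinct and constant, then $M$ is locally congruent to $f_2$ or $f_3$.
\end{proposition}

\begin{proof}
Here $w^i=\chi E^i/s_i$ and $dE^i=-(1+\chi(\tau_j+\tau_k))E^j\wedge E^k$. The second equation of \eqref{eq:frame} shows that $\chi$ is constant and that
\begin{equation}\label{eq:quadratic}
\chi(1+\tau_i^2)-2\tau_i+2\Pi\chi^2=0,\qquad i=1,2,3.
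\end{equation}
So the $\tau_i$ are roots of a non-zero polynomial of degree at most two, and we may assume $\tau_2=\tau_3=\tau$. By \eqref{eq:cot} we have $\tau\ne0$, $\tau+\tau_1=(1+\tau^2)/(2\tau)$ and $\Pi=(1+\tau^2)^2/(2\tau)$. For $r=\chi(1+\tau^2)/\tau$, equation \eqref{eq:quadratic} with $i=2$ reads $r^2+r=2$. If $\tau_1\neq\tau$, the sum of the roots would be $\tau+\tau_1=2/\chi$, giving $r=4$. This is impossible, so all $\tau_i$ are equal.

As $\delta_j-\delta_k=-3\theta_i$, the eigenvalues of $U$ are the three cube roots of unity. We renumber and take $e^{\im\theta_l}=\zeta^l$. Then $c_l=-\frac12$ and $w^l=-\frac r2E^l$, with $r\in\{1,-2\}$.

The eigenvalues have modulus one, so each $E_l$ is real or imaginary, and so is each $\varepsilon_l$. After changing the lift, the $\varepsilon_l$ are constant multiples of $\ii,\jj,\kk$ in some order. Then $\omega=\sum w^l\varepsilon_l$, and \eqref{eq:decomp} becomes
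\[
\omega_j=\sum_l\big(-\tfrac r2+\zeta^{j+l}+\zeta^{-j-l}\big)E^l\varepsilon_l .
\]
If $r=-2$, then $\omega_j=3E^l\varepsilon_l$ with $l\equiv-j\pmod 3$. Up to congruence the lift is $(e^{y\ii},e^{z\jj},e^{t\kk})$, which gives $f_3$.

If $r=1$, the coefficient is $\frac32$ for $l\equiv-j$ and $-\frac32$ otherwise. After permuting the factors, $\omega_1=\Ad(\ii)\omega_3$ and $\omega_2=\Ad(\jj)\omega_3$. Up to left translation the lift is $(\ii u\ii,\jj u\jj,u)$, which gives $f_2$.
\end{proof}

\subsection{Constant sectional curvature}

The linear relation \eqref{eq:linear} below is the counterpart of the one that opens the argument in \cite{DVW}.

\begin{proposition}\label{prop:cc}
If the angles are distinct and the sectional curvature is constant, then the angles are constant.
\end{proposition}

\begin{proof}
Let $K_0$ be the curvature of $g_0$, and put $\kappa_i=K_0-\frac14-2c_i^2$ and $d_i=\tau_k-\tau_j$. Then $\sum d_i=0$, and $\kappa_k-\kappa_j=-2d_i/\Pi$ by \eqref{eq:cot}. Suppose the angles are not constant. We restrict to an open set where $(d\theta_1,d\theta_2)$ does not vanish and each $d_i$ is either identically zero or nowhere zero. Not all $d_i$ vanish, since otherwise $3\theta_i\in\pi\Z$.

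The Gauss equation reads $[H_{E_j},H_{E_k}]=\kappa_iE_j\wedge E_k$. The Jacobi identity then gives $\sum\kappa_i[E_j\wedge E_k,H_{E_i}]=0$. The entries of this equation are
\begin{equation}\label{eq:linear}
d_i\chi=0,\qquad d_j\theta_{ki}+d_k\theta_{ji}=0 .
\end{equation}
Hence $\chi=0$, and there are functions $\eta_i$ with
\[
\theta_{ji}=d_j\eta_i,\qquad\theta_{ki}=-d_k\eta_i,\qquad\theta_{ii}=(d_k-d_j)\eta_i.
\]
The $(2,3)$ entry of $[H_{E_2},H_{E_3}]$ is
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa_1&=\theta_{21}\theta_{31}+(\theta_{22}-\theta_{32})\theta_{32}+(\theta_{33}-\theta_{23})\theta_{23}\\
&=-d_2d_3\eta_1^2+d_3(d_1-2d_3)\eta_2^2+d_2(d_1-2d_2)\eta_3^2 .
\end{aligned}
\end{equation}

Suppose first that $d_3=0$, so that $d_1=-d_2\ne0$. Then $3\theta_3=\delta_2-\delta_1$ is constant, so $\theta_{33}=0$ and $\eta_3=0$. By \eqref{eq:kappa} we get $\kappa_1=0$. Thus $\delta_1$ is constant, and so are all the angles, a contradiction. By cyclic symmetry, $d_1d_2d_3\neq0$.

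From \eqref{eq:Hentries}--\eqref{eq:cot} we have
\begin{align*}
dE^i&=-E^j\wedge E^k+\tau_j\theta_{ik}E^k\wedge E^i+\tau_k\theta_{ij}E^i\wedge E^j,\\
dH_{jk}&=\tau_i\,d\delta_i\wedge H_{jk}+(\tau_j+\tau_k)H_{ki}\wedge H_{ij}-2s_ic_iE^j\wedge E^k .
\end{align*}
Evaluate $dH_{23}$ on $(E_3,E_1)$, $dH_{31}$ on $(E_2,E_3)$, and $d(d\theta_1)=0$ on $(E_1,E_2)$. With $N=\tau_2d_2-\tau_1d_1$, the results are
\begin{align}
E_1\theta_{32}&=d_2\eta_3+d_3(N-\tau_3d_1)\eta_1\eta_2,\label{eq:one}\\
E_2\theta_{31}&=d_1\eta_3+d_3(N+\tau_3d_2)\eta_1\eta_2,\label{eq:two}\\
E_1\theta_{12}+E_2\theta_{21}+E_2\theta_{31}&=d_1\eta_3+\tau_3d_1d_3\eta_1\eta_2.\label{eq:three}
\end{align}
We now substitute $\theta_{12}=-(d_1/d_3)\theta_{32}$ and $\theta_{21}=-(d_2/d_3)\theta_{31}$ into \eqref{eq:three}. The differentials of $d_1/d_3$ and $d_2/d_3$ are $\Lambda/d_3^2$ and $-\Lambda/d_3^2$, where
\[
\Lambda=\sum d_i\,d\tau_i=-\sum q_id_i\,d\delta_i,\qquad q_i=1+\tau_i^2 .
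\]
Since $E_i(\delta_i,\delta_j,\delta_k)=\eta_i\,(-d_i,\ d_j-2d_k,\ d_k-2d_j)$, we find
\begin{align*}
\eta_2\Lambda(E_1)+\eta_1\Lambda(E_2)&=2d_3(q_1d_1+q_2d_2-2q_3d_3)\eta_1\eta_2\\
&=4d_3^2(\tau_1\tau_2-\tau_3^2-2)\eta_1\eta_2 ,
\end{align*}
using $\sum\tau_i\tau_j=1$ in the last step. Also $N-\tau_3(d_1-d_2)=2(\tau_1\tau_2-\tau_3^2)$. With \eqref{eq:one} and \eqref{eq:two}, equation \eqref{eq:three} therefore becomes
\[
-2\frac{d_1d_2}{d_3}\eta_3+4d_3(\tau_1\tau_2-\tau_3^2)\eta_1\eta_2-4d_3(\tau_1\tau_2-\tau_3^2-2)\eta_1\eta_2=0 .
\]
This equation and its cyclic permutations say that
\[
4d_k^2\,\eta_i\eta_j=d_id_j\,\eta_k .
\]
The $\eta_i$ do not all vanish, so none of them does. Multiplying two of the equations gives $\eta_i^2=d_i^2/(16d_jd_k)$. Then \eqref{eq:kappa} yields $16\kappa_1=-d_1^2+(d_2+d_3)^2=0$. Likewise $\kappa_2=\kappa_3=0$, so all $d_i$ vanish. This contradiction finishes the proof.
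\end{proof}

\section{Lagrangian submanifolds of types II and III}\label{sec:jordan}

Let $e_+=\frac12(\jj+\kk)$, $e_0=\ii$ and $e_-=\frac12(\jj-\kk)$. We write $\slf$-valued forms as $\alpha=\alpha^+e_++\alpha^0e_0+\alpha^-e_-$, so that $\li\alpha,\alpha\ri=(\alpha^0)^2+\alpha^+\alpha^-$. The Maurer--Cartan equations of a form $\vartheta$ are
\begin{equation}\label{eq:MCcomp}
d\vartheta^+=-2\vartheta^0\wedge\vartheta^+,\qquad d\vartheta^0=-\vartheta^+\wedge\vartheta^-,\qquad d\vartheta^-=2\vartheta^0\wedge\vartheta^-.
\end{equation}

\subsection{A foliation by null surfaces}

Suppose that $U$ is not diagonalizable and has constant Jordan type. By Lemma~\ref{lem:graph} we may write $\beta=S\alpha$, and $S$ has the same Jordan type as $U$. So $S$ has a smooth field of real null eigenlines, which we move to $\R e_+$ by changing the lift. In the basis $(e_+,e_0,e_-)$,
\begin{equation}\label{eq:S}
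S=\begin{pmatrix}\lambda&2\rho&\sigma\\0&\mu&\rho\\0&0&\lambda\end{pmatrix},\qquad \mu(1-2\lambda)=\lambda(\lambda-2).
\end{equation}
The relation is the last claim of Lemma~\ref{lem:graph}, and it excludes $\lambda=\frac12$. If $\lambda=\mu$, then $\lambda\in\{0,1\}$. Exchanging $a_1$ and $a_3$ replaces $S$ by $1-S$, so in this case we may assume $\lambda=0$.

Modulo strictly upper triangular matrices,
\begin{equation}\label{eq:DS}
D_XS\equiv\begin{pmatrix}X\lambda&0&0\\0&X\mu&0\\0&0&X\lambda\end{pmatrix}
+\omega^-(X)\begin{pmatrix}2\rho&-2\sigma&0\\\mu-\lambda&-4\rho&-\sigma\\0&2(\mu-\lambda)&2\rho\end{pmatrix},
\end{equation}
where the last matrix is $[\ad e_-,S]$. If $\lambda=\mu=\rho=0$, then \eqref{eq:DS} is exact except for the upper right entry.

\begin{lemma}\label{lem:foliation}
On an open dense set, $\omega_1^-,\omega_2^-,\omega_3^-$ are multiples of $\alpha^-$, and $\ker\alpha^-$ is integrable. Moreover, $H(e_+,e_+,\cdot)=0$ and $H(e_+,e_0,e_0)=0$.
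\end{lemma}

\begin{proof}
By \eqref{eq:DS},
\begin{align*}
c(X,e_+,e_+)&=0,& c(X,e_+,e_0)&=(\mu-\lambda)\omega^-(X),\\
c(X,e_+,e_-)&=\tfrac12X\lambda+\rho\,\omega^-(X),& c(X,e_0,e_0)&=X\mu-4\rho\,\omega^-(X).
\end{align*}
We use the symmetry of $c$ to show that $\omega^-(e_+)=\omega^-(e_0)=0$.

Suppose $\lambda\neq\mu$. Then $c(e_+,e_+,e_0)=0$ gives $\omega^-(e_+)=0$. Next $c(e_+,e_+,e_-)=0$ gives $e_+\lambda=0$, and hence $e_+\mu=0$ by \eqref{eq:S}. Finally $c(e_0,e_+,e_0)=c(e_+,e_0,e_0)=0$ gives $\omega^-(e_0)=0$.

Suppose $\lambda=\mu=0$ and $\rho\neq0$. Then the claim follows from $c(e_+,e_+,e_-)=0$ and $c(e_0,e_+,e_-)=c(e_-,e_+,e_0)=0$.

Suppose $\lambda=\mu=\rho=0$ on an open set. Then $\sigma\neq0$ and $c(X,e_0,e_-)=-\sigma\omega^-(X)$. This vanishes for $X=e_+$ and $X=e_0$, because $c(e_-,e_+,e_0)=c(e_-,e_0,e_0)=0$.

Thus $\omega^-$ is a multiple of $\alpha^-$. So is $\beta^-=\lambda\alpha^-$, and therefore so is every $\omega_j^-$. Integrability follows from the last equation of \eqref{eq:MCcomp} for $\omega_1$ and $\omega_3$. The claims about $H$ follow from the values of $c$ found above.
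\end{proof}

Locally $\ker\alpha^-=\ker dt$ for some function $t$. After a left translation we can write $a_i=\gamma(x_i,y_i,z_i)$, and then
\begin{equation}\label{eq:omega}
\omega_i^-=y_i\,dx_i,\qquad \omega_i^0=\tfrac12d\log y_i-z_i\omega_i^-,\qquad \omega_i^+=dz_i+z_i\,d\log y_i-z_i^2\omega_i^- .
\end{equation}
By Lemma~\ref{lem:foliation}, each $x_i$ is a function of $t$. We are still free to multiply all $y_i$ by one positive function while dividing all $z_i$ by it, and to add one function to all $z_i$. Put
\[
v_i=x_i'\,y_i,\qquad \Delta_i=v_j-v_k .
\]
For any triple $\gamma(x_i(t),y_i,z_i)$, the identity $\li\alpha\wedge\beta\ri=\sum\li\omega_i\wedge\omega_j\ri$ and \eqref{eq:omega} give
\begin{equation}\label{eq:lagr}
\begin{aligned}
2\li\alpha\wedge\beta\ri={}&\sum\Big(\Delta_i(dz_i+z_i\,d\log y_i)+z_iv_i\,d\log\frac{y_j}{y_k}\Big)\wedge dt\\
&+\frac12\sum d\log y_i\wedge d\log y_j .
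\end{aligned}
\end{equation}

\subsection{The general solution}

\begin{example}\label{ex:general}
Choose functions $x_1,x_2,x_3$ of $t$. Let $y_i(t,r)>0$ and $V(t,r)$ solve the following ordinary differential equations in $r$, in which $t$ is a parameter:
\begin{align}
\partial_r\log y_i&=v_i^2+2v_jv_k,\label{eq:ode1}\\
2\,\partial_rV&=\sum\Delta_i\big(\Delta_iV+(v_j+v_k-2v_i)\,\partial_t\log y_i\big).\label{eq:ode2}
\end{align}
Work on a domain where $v_1\neq v_3$ and $v_1+v_3\neq2v_2$. Put $z_1=z$, $z_2=(V-\Delta_1z)/\Delta_2$ and $z_3=0$. With $a_i=\gamma(x_i,y_i,z_i)$, consider the map
\[
(t,r,z)\mapsto(a_1a_3^{-1},a_2a_3^{-1}).
\]
\end{example}

\begin{theorem}\label{thm:all}
The maps of Example~\ref{ex:general} are Lagrangian immersions with two equal angles. Every Lagrangian submanifold of type II or III is locally given by these maps.
\end{theorem}

\begin{proof}
Let $\ell_i=v_i^2+2v_jv_k$. Then $\ell_j-\ell_k=\Delta_i(v_j+v_k-2v_i)$. With $\lambda=(v_2-v_3)/(v_1-v_3)$, this gives
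\begin{equation}\label{eq:ell}
\ell_1-\ell_3=(v_1-v_3)^2(1-2\lambda),\qquad \ell_2-\ell_3=(v_1-v_3)^2\lambda(\lambda-2).
\end{equation}
Suppose that the $y_i(t,r)$ solve \eqref{eq:ode1}. Then
\begin{equation}\label{eq:vr}
\partial_rv_i=v_i^3+2v_1v_2v_3,\qquad \partial_r\Delta_i=\Delta_i(v_j^2+v_jv_k+v_k^2),
\end{equation}
and consequently
\[
\Delta_i\ell_i+v_i(\ell_j-\ell_k)-\partial_r\Delta_i=-\tfrac12\Delta_i\,(\Delta_1^2+\Delta_2^2+\Delta_3^2).
\]
For $V=\sum\Delta_iz_i$, formula \eqref{eq:lagr} thus becomes
\[
2\li\alpha\wedge\beta\ri=dV\wedge dt-\frac12\sum\Delta_i\big(\Delta_iV+(v_j+v_k-2v_i)\partial_t\log y_i\big)\,dr\wedge dt .
\]
This vanishes if and only if $V$ depends only on $(t,r)$ and solves \eqref{eq:ode2}.

In Example~\ref{ex:general}, the form $\alpha$ is invertible by \eqref{eq:omega} and \eqref{eq:ell}, and $\beta^-=\lambda\alpha^-$. So the symmetric operator $S$ is upper triangular with diagonal $(\lambda,\mu,\lambda)$. Its eigenvalues are real, hence $1-S+S^2$ is invertible and the induced metric is non-degenerate. This proves the first statement.

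Now let $M$ be of type II or III, with a lift as in \eqref{eq:omega}. Normalize $y_3=1$ and $z_3=0$. As $\alpha$ is invertible, $v_1\ne v_3$ and $(t,y_1,z_1)$ are coordinates. The eigenvalue $\lambda$ in \eqref{eq:S} is $(v_2-v_3)/(v_1-v_3)$. On each leaf $t=\text{const}$ we have $\beta^0=\mu\alpha^0$, that is,
\begin{equation}\label{eq:leaf}
d\log(y_2/y_3)=\frac{\lambda(\lambda-2)}{1-2\lambda}\,d\log(y_1/y_3).
\end{equation}
This is an ordinary differential equation for $y_2/y_3$ as a function of $y_1/y_3$. By \eqref{eq:ell}, the solutions of \eqref{eq:ode1} satisfy the same equation, and $\ell_1\neq\ell_3$. Take the solution of \eqref{eq:ode1} that agrees with the given $y_i$ along a curve transverse to the leaves. By uniqueness, we may use $r$ as a coordinate in place of $y_1$ and rescale the $y_i$ so that they equal this solution. The first part of the proof then gives \eqref{eq:ode2}.
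\end{proof}

\subsection{Constant angles}

\begin{proposition}\label{prop:families}
The maps $f_4$, $f_5$ and $f_6$ are Lagrangian immersions with the angles stated in Theorem~\ref{thm:angles}. Every Lagrangian submanifold of type II or III with constant angles is locally given by them.
\end{proposition}

\begin{proof}
Use the coordinates of Theorem~\ref{thm:all}. By \eqref{eq:graph}, the angles are constant if and only if $\lambda=-\Delta_1/\Delta_2$ is constant. If $\lambda\in\{0,1\}$, two of the $v_i$ are equal. Otherwise \eqref{eq:vr} gives
\[
0=\partial_r\log|\Delta_1/\Delta_2|=(v_2-v_1)(v_1+v_2+v_3).
\]
Then $\sum v_i=0$, and differentiating this gives $9v_1v_2v_3=0$. After permuting the factors and passing to an open dense set, one of the three cases below holds. In each of them $\alpha$ is invertible. We normalize $y_3=1$ and $z_3=0$, and use $t$, $y=y_1$, $z=z_1$ as coordinates. A constant $x_i$ is made zero by a left translation.

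\emph{Case $v_3=0$, $v_2=-v_1\neq0$.} Take $x_1=t$, $x_2=-F(t)$ and $x_3=0$. Then $F'>0$ and $y_2=y/F'$. The vanishing of \eqref{eq:lagr} reads
\[
\Big(y\,d(z+z_2)+\frac{F''}{2F'}\frac{dy}y\Big)\wedge dt=0 .
\]
Its solutions are $z_2=C(t)-z+F''/(2F'y)$, which gives $f_4$.

\emph{Case $v_2=v_3=0$.} Take $x_1=t$ and $x_2=x_3=0$. By \eqref{eq:leaf}, $y_2=F(t)$. The condition is
\[
\Big(y\,dz_2-\frac{F'}{2F}\frac{dy}y\Big)\wedge dt=0 .
\]
Its solutions are $z_2=C(t)-F'/(2Fy)$, which gives $f_5$.

\emph{Case $v_2=v_3\neq0$.} Take $x_1=G(t)$, $x_2=F(t)$ and $x_3=t$. Then $F'>0$, $y_2=1/F'$ and $G'y\neq1$. The condition is
\[
\Big((1-G'y)\,dz_2-\Big(z_2+\frac{F''}{2F'}\Big)\frac{dy}y\Big)\wedge dt=0 .
\]
Its solutions are $z_2=C(t)y/(1-G'y)-F''/(2F')$, which gives $f_6$.

Conversely, for all admissible $F,G,C$ these lifts annihilate \eqref{eq:lagr}, and $\alpha$ is invertible. The operator $S$ is upper triangular, with diagonal $(-1,1,-1)$ for $f_4$ and $(0,0,0)$ for $f_5$ and $f_6$. By \eqref{eq:graph} the metric is non-degenerate, and the eigenvalues of $U$ are $(-1,1,-1)$ and $(\zeta,\zeta,\zeta)$ respectively.
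\end{proof}

\subsection{The induced metrics}

\begin{proposition}\label{prop:ricconst}
A Lagrangian submanifold of type II or III whose Ricci operator has constant eigenvalues has constant angles.
\end{proposition}

\begin{proof}
A triple eigenvalue of $U$ is a cube root of unity. So it suffices to work on an open set where the eigenvalues are $u,u,u^{-2}$ with $u^3\neq1$ and Lemma~\ref{lem:foliation} applies.

Choose a complex frame $n,m,l$ with $n=e_+$ and $m\in\ker\alpha^-$, whose only non-zero products are $g_0(n,l)=g_0(m,m)=1$. We have $H(n,n,\cdot)=0$ and $H(n,m,m)=0$. Put $h=H(n,m,l)$. Then $H(m,m,m)=-2h$, and
\[
Q(n,n)=Q(n,m)=0,\qquad Q(n,l)=2h^2,\qquad Q(m,m)=6h^2.
\]
By \eqref{eq:ric}, the Ricci operator of $g_0$ is triangular with diagonal $(r_1,r_2,r_1)$, where
\[
r_1=\tfrac72+\tfrac12(u^3+u^{-3})-2h^2,\qquad r_2=\tfrac52+(u^3+u^{-3})-6h^2 .
\]
Thus $3r_1-r_2=8+\frac12(u^3+u^{-3})$. So $u$ takes only finitely many values, and the claim follows by continuity.
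\end{proof}

\begin{proposition}\label{prop:berger}
Every immersion $f_4$ is locally isometric to $u\mapsto(u,\ii u\ii)$.
\end{proposition}

\begin{proof}
Here $\omega_3=0$, so $\alpha$ and $\beta$ both satisfy \eqref{eq:MCcomp}. By \eqref{eq:omega} we have $\beta^-=-\alpha^-$ and $\beta^0=\alpha^0+C\alpha^-$. By the symmetry of $S$ we have $\beta^+\equiv-\alpha^++2C\alpha^0$ modulo $\alpha^-$. Define
\[
\vartheta^-=\alpha^-,\qquad\vartheta^0=\tfrac12(\alpha^0+\beta^0),\qquad\vartheta^+=\tfrac12(\alpha^+-\beta^+)+\tfrac14C^2\alpha^-.
\]
Then \eqref{eq:gJP} gives $g=\frac23\big((\vartheta^0)^2+3\vartheta^+\vartheta^-\big)$.

The last two equations of \eqref{eq:MCcomp} for $\vartheta$ are immediate. For the first, we use $dC\wedge\alpha^-=0$ and compute
\[
d\vartheta^+=-\vartheta^0\wedge(\alpha^+-\beta^+)+\tfrac12C\alpha^-\wedge(\alpha^++\beta^+)+\tfrac12C^2\vartheta^0\wedge\alpha^-=-2\vartheta^0\wedge\vartheta^+ .
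\]
So locally $\vartheta=u^{-1}du$ for a local diffeomorphism $u$ into $\Sl$. Hence $g$ is the pullback of a left invariant metric that does not depend on $F$ and $C$. The choice $F=t$, $C=0$ identifies this metric.
\end{proof}

\begin{proposition}\label{prop:ricnil}
Every immersion $f_5$ has constant curvature $-\frac32$. For $f_6$,
\begin{equation}\label{eq:ricsix}
\Ric=-3g-6\nu^3(3\nu+2)C^2y^2\,dt^2,\qquad\nu=\frac1{G'y-1}.
\end{equation}
In particular, $f_6$ has constant curvature if and only if $C=0$.
\end{proposition}

\begin{proof}
In both cases $\lambda=\mu=0$. With $\nu=v_3/(v_1-v_3)$ we have $\omega^-=(\nu+\frac13)\alpha^-$, and $\beta^0=\rho\alpha^-$. By \eqref{eq:graph} and \eqref{eq:DS}, each $H_X$ is upper triangular with diagonal
\[
-\sqrt3\,(\nu+\tfrac13)\,\beta^0(X)\,(1,-2,1).
\]
Hence $Q=2(3\nu+1)^2(\beta^0)^2$. Furthermore, $\tr U=3\zeta$ and
\[
\tfrac32(\zeta^{-1}U+\zeta U^{-1})=3-\tfrac92S^2(1-S+S^2)^{-1}.
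\]
Since $\li\beta,\beta\ri=(\beta^0)^2$, equation \eqref{eq:ric} becomes
\[
\Ric=\tfrac92g_0+2(\beta^0)^2-Q=-3g-6\nu(3\nu+2)(\beta^0)^2 .
\]
For $f_5$ we have $\nu=0$, and an Einstein metric in dimension three has constant curvature. For $f_6$ we have $\nu=1/(G'y-1)$ and $\beta^0=\nu Cy\,dt$, which gives \eqref{eq:ricsix}. In this case $\nu(3\nu+2)$ does not vanish on any open set.
\end{proof}

\begin{proposition}\label{prop:siklos}
Let $C$ be nowhere zero and $T'=|C|^{1/2}$. Then $f_6$ is locally homogeneous if and only if $G$ is constant and $\Sch(F)=2\Sch(T)$. All such immersions are locally isometric to each other.
\end{proposition}

\begin{proof}
Write \eqref{eq:ricsix} as $\Ric+3g=\varrho\,dt^2$. Where $\varrho\neq0$, local isometries preserve the foliation $t=\text{const}$ and the restriction of $d\log|\varrho|$ to its leaves. The metric on the leaves is $dy^2/(6y^2)$. So the square of $y\,\partial_y\log|\varrho|$ is invariant under local isometries. From $y\,\partial_y\nu=-\nu(\nu+1)$ we obtain
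\[
y\,\partial_y\log|\varrho|=2-\frac{6(\nu+1)(2\nu+1)}{3\nu+2}.
\]
If the metric is locally homogeneous, $\nu$ is therefore independent of $y$, which means $G'=0$.

Assume now that $G$ is constant. By \eqref{eq:omega},
\begin{align*}
\alpha&=\frac{d(yz)}y\,e_++\frac{dy}{2y}\,e_0-dt\,e_-,\\
\beta&=\Big(d(Cy)-\big(C^2y^2+\tfrac12\Sch(F)\big)dt\Big)e_+-Cy\,dt\,e_0 .
\end{align*}
With $Z_0=yz-\frac12Cy^2$, this gives
\[
\tfrac32g=\frac{dy^2}{4y^2}-\frac{dt\,dZ_0}y+\big(\tfrac12C^2y^2-\tfrac14\Sch(F)\big)dt^2 .
\]
In the coordinates $T$, $Y=T'y$ and $Z=Z_0+yT''/(2T')$, it becomes
\begin{equation}\label{eq:siklos}
\tfrac32g=\frac{dY^2}{4Y^2}-\frac{dT\,dZ}Y+\big(\tfrac12Y^2+W(T)\big)dT^2,\qquad W=\frac{2\Sch(T)-\Sch(F)}{4T'^2}.
\end{equation}
If $W=0$, this metric does not depend on $F$ and $C$. It is then homogeneous under the maps $(T,Y,Z)\mapsto(aT+b,\,Y/a,\,Z/a^2+c)$ with $a>0$.

In general, a local isometry preserves $\Ric+3g=-6Y^2dT^2$. So it has the form $(\Phi(T),\,Y/|\Phi'|,\,\Psi)$. Put $b=\Phi''/\Phi'$. Comparing \eqref{eq:siklos} with its pullback gives
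\[
\Phi'|\Phi'|\,d\Psi=dZ-\tfrac12b\,dY+Y\big(\tfrac14b^2+W(\Phi)\Phi'^2-W\big)dT .
\]
The $dT\wedge dZ$ component of $d(d\Psi)=0$ gives $b=0$. The $dT\wedge dY$ component then gives $W(\Phi)\Phi'^2=W$. Thus $W/Y^2$ is invariant under local isometries, and it is constant only if $W=0$.
\end{proof}

\begin{example}\label{ex:orbit}
For $G=0$, $F=t$ and $C=1$, the map $f_6$ has the lift $(\gamma(0,y,z),\gamma(t,1,y),\gamma(t,1,0))$. Its image is an orbit of the group generated by the left translations
\[
(\gamma(0,1,c),\id,\id),\quad(\id,\gamma(c,1,0),\gamma(c,1,0)),\quad(\gamma(0,e^{2c},0),\gamma(0,e^c,0),\gamma(0,e^c,0)),
\]
with $c\in\R$. It is of type III because $\beta^0\neq0$. By the main theorem of \cite{A}, it is congruent to an open part of the only type III example listed there.
\end{example}

\section{Proofs of the main theorems}\label{sec:proofs}

In each proof we work on the open dense set where the Jordan type of $U$ is locally constant. Near a point of this set there are three possibilities: the angles are distinct, or $M$ is of type I with two equal angles, or $M$ is of type II or III.

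\begin{proof}[Proof of Theorem~\ref{thm:angles}]
In the first case Proposition~\ref{prop:distinct} gives $f_2$ or $f_3$. In the second, Proposition~\ref{prop:tg} gives $f_1$ or a member of $f_4$ or $f_5$. In the third, Proposition~\ref{prop:families} gives $f_4$, $f_5$ or $f_6$. The converse is proved in \cite{A} for $f_1,f_2,f_3$, and in Proposition~\ref{prop:families} for the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
In the three cases the angles are locally constant by Propositions~\ref{prop:cc}, \ref{prop:tg} and \ref{prop:ricconst} respectively. So $M$ is locally given by the list of Theorem~\ref{thm:angles}. The immersions $f_2$ and $f_3$ have curvature $-\frac38$ and $0$ by \cite{A}. The Berger-like metric of $f_1$ does not have constant curvature, and by Proposition~\ref{prop:berger} neither does the metric of $f_4$. Proposition~\ref{prop:ricnil} decides the cases $f_5$ and $f_6$.
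\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
The Ricci operator has constant eigenvalues, and the first of the three cases does not occur. By Propositions~\ref{prop:tg}, \ref{prop:ricconst} and \ref{prop:families}, $M$ is locally given by $f_1,f_4,f_5,f_6$. The immersions $f_1$, $f_4$, $f_5$, and $f_6$ with $C=0$, are locally homogeneous by Propositions~\ref{prop:berger} and \ref{prop:ricnil} and the homogeneity of $f_1$. For $f_6$ with $C\neq0$ we apply Proposition~\ref{prop:siklos}, and we make the constant $G$ zero by a left translation. Example~\ref{ex:orbit} identifies the resulting metric.
\end{proof}

\begin{remark}
The free functions can be read off from the submanifold. For $f_4$ and $f_5$, writing the two components in the form $\gamma(x,y,z)$ recovers $t$, $F$ and $C$. For $f_6$ of type II or III, the null eigenline of $S$ determines $x_1,x_2,x_3$, and then $C$. The isometry group of $\Sl\times\Sl$ is finite-dimensional, so each of the three families is infinite-dimensional modulo congruence. The same holds for item (3) of Theorem~\ref{thm:hom}, where $C$ can be prescribed freely. In contrast, the extrinsically homogeneous examples of \cite{A} depend on at most one real parameter.
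\end{remark}

\end{document}
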